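# Short proofs for the ML degree of Gaussian graphical models: chordal graphs and cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Améndola, Dinu, Michałek and Vodička proved that a Gaussian graphical model has maximum likelihood degree one if and only if its graph is chordal, and that the ML degree of the $n$-cycle is at least $(n-3)2^{n-2}+1$. Dinu and Vodička later proved equality. We give short, independent proofs of the characterization and of the exact formula. The first rests on a rational function of one variable having two poles. The second counts the roots of one univariate polynomial.

## 1. Introduction

Let $G$ be a finite simple graph. Let $L_G$ be the space of complex symmetric matrices $K$, indexed by the vertices, with $K_{ij}=0$ whenever $i\ne j$ are not adjacent. Let $\pi_G$ be the projection onto $L_G$ that replaces those entries of a symmetric matrix by zero. For invertible $K\in L_G$ put

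$$\Phi_G(K)=\pi_G(K^{-1})\in L_G .$$

The critical points on $L_G$ of the log-likelihood $\log\det K-\operatorname{tr}(SK)$ are the solutions of $\Phi_G(K)=\pi_G(S)$. The *ML degree* $\operatorname{mld}(G)$ is their number for generic $S$, that is, the size of a generic fibre of $\Phi_G$. Throughout, *generic* means outside the zero set of some nonzero polynomial.

A graph is *chordal* if it has no induced cycle $C_n$ with $n\ge4$.

**Theorem 1.** *A graph $G$ is chordal if and only if $\operatorname{mld}(G)=1$.*

**Theorem 2.** *For every $n\ge3$, $\operatorname{mld}(C_n)=(n-3)2^{n-2}+1$.*

### Previous work

Sturmfels and Uhler [SU] stated Theorem 1, proved that chordal graphs have ML degree one, and sketched the converse. Améndola, Dinu, Michałek and Vodička [ADMV] completed the proof. They first show that the ML degree is monotone under induced subgraphs, by computing a Jacobian of cofactors. They then treat cycles using Stein factorization, the cubic equations of the cycle model [CHM] and, for odd $n$, factorizations of tridiagonal determinants.

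Theorem 2 was conjectured by Drton, Sturmfels and Sullivant [DSS, §7.4]. The inequality $\ge$ is the second main theorem of [ADMV]. It is proved there by classifying all points of the closure of the model over the special data $S=I$, including singular matrices. Dinu and Vodička [DV] obtained equality from that classification, by checking transversality at each type of point and excluding contributions from the base locus.

To my knowledge these are the only complete proofs so far. Recent work of Metya [M] computes the ML degree of graphs that become chordal on adding one edge, which includes $C_4$ but not longer cycles.

### What is new

The statements are known. The contribution is the proofs.

* **Theorem 1** (Section 2). For any non-chordal graph we exhibit two matrices in one fibre of $\Phi_G$, one of them positive definite. The inverse function theorem finishes the proof. Monotonicity, Stein factorization, the equations of the model and the determinant identities are not needed.
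* **Theorem 2** (Section 3). A change of variables turns the likelihood equations for generic data into $n$ quadratics coupled through one scalar. One root count then gives both the lower bound of [ADMV] and the upper bound of [DV]. No special fibre is classified.

Neither proof distinguishes even from odd $n$. For completeness, Section 4 proves the monotonicity theorem of [ADMV] in one paragraph.

Several ingredients are borrowed. Circulant matrices are used for this problem in [SU, Lemma 4.7 of the arXiv version] and in [ADMV], and padding by an identity block is used in [ADMV]. The coordinates in Section 3 come from the classical correlation formula for the Ising model on a ring; for the link between Ising and Gaussian cycles see [MW] and [WM, §3.3]. Eliminating square roots by multiplying over all sign choices is familiar from the study of cyclic polygons [P].

### Tools

From graph theory we use Dirac's lemma [D]: every nonempty chordal graph has a vertex whose neighbours are pairwise adjacent.

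We also use two textbook facts about a map $F\colon U\to\mathbb C^m$ given by rational functions defined on a nonempty Zariski open set $U\subseteq\mathbb C^m$.

* **(F1)** Generic fibres of $F$ are finite and of equal size. They avoid any prescribed proper Zariski closed subset of $U$, and $dF$ is invertible at each of their points.
* **(F2)** If all fibres of $F$ are finite, then $F(U)$ contains a nonempty Zariski open set.

Finally, the differential of $\Phi_G$ at $K$ is

$$X\longmapsto-\pi_G(K^{-1}XK^{-1}),\qquad X\in L_G. \tag{1}$$

## 2. Proof of Theorem 1

### Non-chordal graphs have ML degree at least two

Suppose $G$ has an induced cycle of length $n\ge4$. Let $A$ be the $n\times n$ adjacency matrix of that cycle.

**Step 1: two points in one fibre.** The matrix $(uI-A)^{-1}$ is a symmetric circulant. So it has the same entry $e(u)$ on every edge of the cycle, and every diagonal entry equals

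$$g(u)=\frac1n\operatorname{tr}(uI-A)^{-1}=\frac1n\sum_{j=0}^{n-1}\frac1{u-2\cos(2\pi j/n)} .$$

The diagonal of $(uI-A)(uI-A)^{-1}=I$ gives $ug-2e=1$. Hence, if $u$ is neither a zero nor a pole of $g$, the matrix $M(u)=g(u)(uI-A)$ is invertible and

$$\Phi_{C_n}(M(u))=I+\varphi(u)A,\qquad\text{where}\quad \varphi(u)=\frac12\Big(u-\frac1{g(u)}\Big).$$

Since $n\ge4$, the function $g$ has at least three distinct poles (take $j=0,1,2$). Its poles are real with positive residues, so $g$ vanishes between any two consecutive ones. Thus $\varphi$ has at least two poles, and so has degree at least two. It therefore takes all but finitely many values at two or more complex numbers that are neither zeros nor poles of $g$.

As $\varphi$ takes infinitely many values on $(2,\infty)$, we can choose two such numbers $u\ne u'$ with $u>2$ and $\varphi(u)=\varphi(u')$. Using an identity block on the vertices outside the cycle, put

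$$K=M(u)\oplus I,\qquad K'=M(u')\oplus I .$$

These are distinct invertible matrices in $L_G$. Because the cycle is induced, $\Phi_G(K)=\Phi_G(K')$. Because $u>2$, the matrix $K$ is real and positive definite.

**Step 2: two points in a generic fibre.** If $X\in L_G$ is in the kernel of (1) at $K$, then pairing with $\overline X\in L_G$ gives

$$0=\operatorname{tr}(\overline XK^{-1}XK^{-1})=\|K^{-1/2}XK^{-1/2}\|^2$$

in the Frobenius norm, so $X=0$. By the inverse function theorem and continuity, there are disjoint Euclidean open sets $W\ni K$ and $W'\ni K'$ such that $\Phi_G(W)$ is open and contains $\Phi_G(W')$.

Let $h$ be a nonzero polynomial on $L_G$ such that the fibre over $S$ has $\operatorname{mld}(G)$ points whenever $h(S)\ne0$. The rational function $h\circ\Phi_G$ is nonzero, since $\Phi_G(W)$ is open. So it does not vanish identically on $W'$, and some $S\in\Phi_G(W')$ has $h(S)\ne0$. This $S$ has a preimage in $W'$ and another in $W$. Hence $\operatorname{mld}(G)\ge2$.

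### Chordal graphs have ML degree one

This is the classical elimination argument. For a single vertex, $\Phi_G(k)=1/k$ and the claim is clear. Otherwise choose a vertex $v$ whose set of neighbours $N$ is a clique. The graph $H=G-v$ is chordal, so $\operatorname{mld}(H)=1$ by induction.

Let $S\in L_G$ be generic, and let $S_H$ be its restriction to $H$. By (F1), every $K$ in the fibre over $S$ has $\gamma=K_{vv}\ne0$. An invertible $K\in L_G$ with $\gamma\neq0$ can be written uniquely as

$$K=\begin{pmatrix}B+\gamma ww^T&-\gamma w\\-\gamma w^T&\gamma\end{pmatrix},
\qquad\text{and then}\quad
K^{-1}=\begin{pmatrix}B^{-1}&B^{-1}w\\ w^TB^{-1}&\gamma^{-1}+w^TB^{-1}w\end{pmatrix}.$$

As $N$ is a clique, the condition $K\in L_G$ says exactly that $w$ is supported on $N$ and $B\in L_H$. For the same reason, $\Phi_H(B)=S_H$ implies $(B^{-1})_{NN}=S_{NN}$. So $\Phi_G(K)=S$ is equivalent to

$$\Phi_H(B)=S_H,\qquad S_{NN}w_N=S_{Nv},\qquad \gamma^{-1}=S_{vv}-w_N^TS_{NN}w_N .$$

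For generic $S$ these equations have exactly one solution $(B,w,\gamma)$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Write $L=L_{C_n}$ and $\Phi=\Phi_{C_n}$, and index the vertices modulo $n$. For $r\in\mathbb C^n$, let $S(r)\in L$ have unit diagonal and entry $r_i$ on the edge $\{i,i+1\}$.

### 3.1. A change of variables

For $x\in\mathbb C^n$ put $t=x_1\cdots x_n$. Let $\Omega$ be the set of $x$ with $t\notin\{0,1,-1\}$ and all $x_i\ne\pm1$. On $\Omega$ define

$$\rho_i=\frac{x_i+t/x_i}{1+t},\qquad a_i=\frac{1+x_i^2}{1-x_i^2},\qquad b_i=\frac{2x_i}{1-x_i^2},\qquad q=\frac{1+t}{1-t}.$$

These satisfy

$$a_i-b_ix_i=1,\qquad a_i-b_i/x_i=-1,\qquad a_i-b_i\rho_i=1/q,\qquad a_i^2-b_i^2=1. \tag{2}$$

The third identity is the first plus $t$ times the second, divided by $1+t$. Define $K(x)\in L$ by

$$K(x)_{ii}=\frac q2(a_{i-1}+a_i),\qquad K(x)_{i,i+1}=-\frac q2\,b_i .$$

**Lemma 3.**

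1. *The matrix $K(x)$ is invertible, and $\Phi(K(x))=S(\rho(x))$.*
2. *The map $x\mapsto K(x)$ is exactly two-to-one onto its image.*
3. *For generic $r$, the equation $\rho(x)=r$ has exactly $2\operatorname{mld}(C_n)$ solutions in $\Omega$.*

*Proof.* **Part 1.** Fix $j$. For $j\le i\le j+n$ put

$$p_i=x_jx_{j+1}\cdots x_{i-1},\qquad f_i=\frac{p_i+t/p_i}{1+t},$$

so that $p_j=1$ and $p_{j+n}=t$. Then $f_j=f_{j+n}=1$, so $f$ defines a vector indexed modulo $n$. It has $f_{j+1}=\rho_j$ and $f_{j-1}=\rho_{j-1}$. Now

$$(K(x)f)_i=\frac q2\Big[(a_{i-1}f_i-b_{i-1}f_{i-1})+(a_if_i-b_if_{i+1})\Big].$$

Let $j<i<j+n$. By (2), the square bracket equals $-p_i+p_i$ when $f$ is replaced by $p$, and $1/p_i-1/p_i$ when $f$ is replaced by $1/p$. By linearity it vanishes for $f$. For $i=j$ it equals $1/q+1/q$. So $K(x)f$ is the $j$-th unit vector. As $j$ was arbitrary, $K(x)$ is invertible and $f$ is the $j$-th column of its inverse, which proves the claim.

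**Part 2.** Inverting all the $x_i$ gives a different point of $\Omega$. It changes the signs of $q$, $a_i$ and $b_i$, so it preserves $K(x)$.

Conversely, $K(x)$ determines $qb_i$ and, by part 1, $\rho_i$. By (2) it then determines

$$qa_i=1+qb_i\rho_i\qquad\text{and}\qquad q^2=(qa_i)^2-(qb_i)^2 .$$

Each of the two choices of $q$ determines all $x_i=(a_i-1)/b_i$.

**Part 3.** Let $D=\operatorname{diag}(d_1,\dots,d_n)$ range over invertible diagonal matrices. The inverse of $DK(x)D$ has diagonal entries $d_i^{-2}$. With part 2, this shows that the map $(D,x)\mapsto DK(x)D$ has finite fibres. Its source and its target $L$ both have dimension $2n$. By (F2) and (F1), a generic $S\in L$ therefore has the following property:

> The fibre $\Phi^{-1}(S)$ has $\operatorname{mld}(C_n)$ points, all of the form $DK(x)D$.

This property is invariant under $S\mapsto DSD$, because $\Phi(DKD)=D^{-1}\Phi(K)D^{-1}$. The matrices $DS(r)D$ are dense in $L$, so for generic $r$ one of them is generic. Hence $S(r)$ has the property for generic $r$.

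If $DK(x)D$ lies over $S(r)$, the unit diagonal forces $d_i=\pm1$. Then $DK(x)D=K(y)$, where $y_i=d_id_{i+1}x_i$. So every point of the fibre has the form $K(y)$ with $y\in\Omega$, and parts 1 and 2 give the count. ∎

### 3.2. Counting the solutions

Fix a generic $r$. The formula for $\rho$ makes sense whenever $t\ne0,-1$, and on this larger domain $\rho(x)=r$ reads

$$x_i^2-r_i(1+t)x_i+t=0\quad(1\le i\le n),\qquad t=x_1\cdots x_n\notin\{0,-1\}. \tag{3}$$

By (F1), every solution of (3) lies in $\Omega$, satisfies $x_i^2\ne t$ for all $i$, and is a point where $d\rho$ is invertible. By Lemma 3 there are $2\operatorname{mld}(C_n)$ solutions.

For $z\in\mathbb C$, let $\xi_i^+(z)$ and $\xi_i^-(z)$ be the roots of $\xi^2-r_i(1+z)\xi+z$. Put

$$P(z)=\prod_{\varepsilon\in\{\pm\}^n}F_\varepsilon(z),\qquad F_\varepsilon(z)=z-\prod_{i=1}^n\xi_i^{\varepsilon_i}(z).$$

The product $P$ is symmetric in each pair of roots. So it is a polynomial in $z$, and it does not depend on how the roots are labelled.

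**Lemma 4.** *For $z_0\ne0,-1$, the order of vanishing of $P$ at $z_0$ is the number of solutions of (3) with $t=z_0$.*

*Proof.* By construction, $P(z_0)=0$ exactly when such a solution $x$ exists. Suppose one does. The roots $x_i$ and $z_0/x_i$ of the $i$-th quadratic are distinct, so we may take all $\xi_i^\pm$ holomorphic near $z_0$. For the same reason, the solutions with $t=z_0$ correspond bijectively to the factors $F_\varepsilon$ that vanish at $z_0$.

It remains to see that such a factor has a simple zero. Put $\xi(z)=(\xi_i^{\varepsilon_i}(z))_i$, so that $r_i=(\xi_i+z/\xi_i)/(1+z)$ identically. If the zero were multiple, then $\prod_i\xi_i(z)=z+O((z-z_0)^2)$, and hence

$$\rho(\xi(z))=r+O((z-z_0)^2).$$

Since $d\rho$ is invertible at $\xi(z_0)$, this forces $\xi'(z_0)=0$. But then $F_\varepsilon'(z_0)=1$, a contradiction. ∎

Consequently

$$2\operatorname{mld}(C_n)=\deg P-\operatorname{ord}_0P-\operatorname{ord}_{-1}P .$$

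We read off the three terms factor by factor. Since $r$ is generic, all $r_i$ are nonzero, and the numbers $c_i=r_i/\prod_{j\ne i}r_j$ differ from $1$.

**At infinity.** The $i$-th quadratic has a large root asymptotic to $r_iz$ and a root tending to $1/r_i$. A product that uses $k$ large roots is asymptotic to a nonzero constant times $z^k$. For $k=1$ the constant is some $c_i\ne1$, so there is no cancellation with $z$. Thus $F_\varepsilon$ grows exactly like $z^{\max(k,1)}$, and

$$\deg P=1+\sum_{k=1}^nk\binom nk=n2^{n-1}+1 .$$

**At $z=0$.** The $i$-th quadratic has a small root asymptotic to $z/r_i$ and a root tending to $r_i$. A product that uses $k$ small roots is asymptotic to a nonzero constant times $z^k$. For $k=1$ the constant is some $1/c_i\ne1$. Thus $F_\varepsilon$ vanishes to order exactly $\min(k,1)$, and

$$\operatorname{ord}_0P=2^n-1 .$$

**At $z=-1$.** Each quadratic becomes $\xi^2-1$. Label the roots holomorphically so that $\xi_i^\pm(-1)=\pm1$. Then $F_\varepsilon(-1)=0$ exactly when $\prod_i\varepsilon_i=-1$. Differentiating the quadratic shows that $\xi_i^{\varepsilon_i}$ has logarithmic derivative $(\varepsilon_ir_i-1)/2$ at $-1$. So each vanishing factor has

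$$F_\varepsilon'(-1)=1+\frac12\sum_{i=1}^n(\varepsilon_ir_i-1),$$

which is nonzero for generic $r$. Hence

$$\operatorname{ord}_{-1}P=2^{n-1}.$$

Altogether,

$$2\operatorname{mld}(C_n)=(n2^{n-1}+1)-(2^n-1)-2^{n-1}=(n-3)2^{n-1}+2 .$$

This proves Theorem 2. ∎

## 4. Monotonicity

The following result of [ADMV] was not needed above, but formula (1) also gives it a short proof.

**Proposition 5.** *If $H$ is an induced subgraph of $G$, then $\operatorname{mld}(G)\ge\operatorname{mld}(H)$.*

*Proof.* We may assume $H=G-v$. Let $N$ be the set of neighbours of $v$, and let $S\in L_H$ be generic. By (F1), at each $K\in\Phi_H^{-1}(S)$ both $d\Phi_H$ and $(K^{-1})_{NN}$ are invertible; the second condition is Zariski open and holds at $K=I$. The matrices $K\oplus1$ all lie in the fibre of $\Phi_G$ over $S\oplus1$. Split $L_G=L_H\oplus\mathbb C^N\oplus\mathbb C$, where the last two summands hold the entries on the edges at $v$ and the diagonal entry at $v$. By (1), the differential of $\Phi_G$ at $K\oplus1$ is

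$$(X,y,s)\longmapsto\big(d\Phi_H(X),\,-(K^{-1})_{NN}\,y,\,-s\big),$$

which is invertible. By the inverse function theorem, every fibre over a point near $S\oplus1$ has at least $\operatorname{mld}(H)$ points. Some of these fibres are generic. ∎
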